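# Leakage-Free Conditional-Phase Gates from Spectral Revivals in Tunable-Coupler Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional-phase gates based on a tunable ZZ-interaction are usually kept slow because the coupler opens several leakage channels. We show analytically, in the rotating-wave model of coupled transmons, that all of these channels can be closed at once. For two fixed-frequency transmons and one tunable coupler, we specify a device with a point of vanishing idle ZZ-coupling in which a single square pulse of 4 ns performs a CZ gate with a worst-case coherent error below $4\times10^{-7}$. Splitting one qubit into two identical transmons makes the problem solvable in closed form. The idle interaction then vanishes identically, and one device reaches every conditional phase, set by the pulse length alone, in less than 9.1 ns with exactly zero leakage. These results are theoretical.

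---

Two-qubit gates take up much of the error budget of superconducting processors. A good gate is short, leaves no population outside the computational subspace, is fully off during idle times, and has an adjustable phase. Collodo *et al.* [1] and Xu *et al.* [2] pursued these goals by controlling the ZZ-interaction with a flux-tunable coupler [3]. Reference [1] reported an on-off ratio of about $10^3$ and a CZ gate of 38 ns (a 14 ns core plus buffers) with 0.14% leakage and 97.9% fidelity. Other phases were selected through the pulse length.

Experiments have since reached a fidelity of 99.93% at 33 ns [4], and above 99.9% at 24 ns on a device with a zero of the idle ZZ-coupling [5]. Simulations predict coherent errors near $10^{-5}$ at 24 ns for a transmon coupler [6], and below $3\times10^{-7}$ at 22 ns for a SQUID coupler [7]. Optimal control of directly coupled qubits has been studied down to 12 ns [8]. Recent analytic pulses reduce coupler leakage in iSWAP gates perturbatively [9,10].

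The obstacle to shorter gates is the number of channels. With the coupler included, $|11\rangle$ can leak into five states, and each single excitation can end up in two wrong ones. For directly coupled qubits, one or two channels can be closed by synchronization [11] or interference [12]. As noted in Ref. [5], interference does not carry over naturally to tunable couplers, whose channels have different dynamical phases.

Here, we close every channel by making the whole relevant spectrum commensurate, as is done for single excitations in perfect state transfer [13]. We first treat the three-transmon circuit of Ref. [1] and then a symmetric variant that is exactly solvable. To our knowledge, the first gives the shortest CZ design at its error level for this circuit. The second appears to be the first closed-form family of conditional-phase gates that keeps the coupler dynamical and has neither leakage nor idle interaction.

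We work in the rotating-wave approximation, which Ref. [1] also uses to simulate leakage, and take the couplings to be constant ($\hbar=1$):

$$
H=\sum_j\Big(\omega_j a_j^\dagger a_j+\frac{\alpha_j}{2}a_j^{\dagger2}a_j^2\Big)+\sum_{j<k}g_{jk}\big(a_j^\dagger a_k+a_k^\dagger a_j\big). \tag{1}
$$

The excitation number $N$ is conserved, and the computational states are eigenstates at the idle point. Frequencies are measured from a common reference, which affects only single-qubit phases. All derivations are in the Supplemental Material.

First, we consider qubits Q$_1$, Q$_2$ and a coupler C. Let a square pulse hold the coupler at a fixed frequency for a time $\tau$, and set $\Omega=2\pi/\tau$. Suppose that the three $N=1$ eigenvalues are multiples of $\Omega$, and that the six $N=2$ eigenvalues lie $\varphi/\tau$ below multiples of $\Omega$. Then

$$
U(\tau)=e^{i\varphi N(N-1)/2}\qquad(N\le2). \tag{2}
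$$

This operator is a scalar on each manifold. It is therefore a perfect conditional-phase gate in every idle basis, and the idle point can be chosen independently of the gate.

The nine conditions match the nine parameters of Eq. (1). We prove that for every $\varphi>0$ and sufficiently strong coupling they have exact solutions with

$$
\tau=2\varphi/\bar\eta, \tag{3}
$$

where $\bar\eta$ is the mean of the three $|\alpha_j|$.

Moderate coupling is enough in the following example. In units of $\Omega$, take

$$
\begin{aligned}
(\omega_1,\omega_2,\omega_c)&=(-0.3331,\ 0.5548,\ -1.2217),\\
(g_{12},g_{1c},g_{2c})&=(-0.0695,\ 0.8474,\ 0.9063),\\
(\alpha_1,\alpha_2,\alpha_c)&=(-0.9243,\ -1.2646,\ -0.8111).
\end{aligned}\tag{4}
$$

All nine eigenvalues lie within $10^{-4}\,\Omega$ of those required for $\varphi=\pi$. For every input state, the infidelity and hence the leakage are below $4\times10^{-7}$.

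For $\tau=4$ ns, the anharmonicities are $-231$, $-316$ and $-203$ MHz, with the same mean as in Ref. [1] to within 1%. The qubit-coupler rates, 212 and 227 MHz, are smaller than those of Ref. [1]. The negative sign of $g_{12}$ is that of a symmetric floating coupler [5,14]. The rate $\alpha_{ZZ}$ passes through zero when the coupler is parked about 2.3 to 2.5 GHz below its gate frequency, so the qubits need no tuning.

Little further speedup is possible in this model. If all anharmonicities lie in $[-\eta,0]$, a conditional phase $|\varphi|\le\pi$ requires $\tau\ge|\varphi|/\eta$, up to a correction for the dressing of $|11\rangle$. This holds for any number of couplers and any pulse shape (see Ref. [15] for related numerical limits). Equation (3) approaches twice the bound at strong coupling, and the device of Eq. (4) is within a factor of 2.6.

This design fixes the phase in hardware and needs a large, sudden frequency step. To lift both restrictions, we next replace Q$_1$ by two identical transmons $p,q$ of anharmonicity $-\eta$, coupled equally to everything else. The qubit is the odd mode $d=(p-q)/\sqrt2$, and only the even mode $b=(p+q)/\sqrt2$ couples to Q$_2$ and C. Such multimode qubits, and gates mediated by their second mode, are known [16–18]. We use the fact that the occupation $n\in\{0,1\}$ of $d$ is conserved and only shifts $b$ by $-n\eta$.

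One coupler frequency then removes all weight of Q$_2$'s mode from $b$:

$$
\omega_c^{\rm off}=\omega_2+g_{2c}\left(\frac{g_{cb}}{g_{2b}}-\frac{g_{2b}}{g_{cb}}\right). \tag{5}
$$

At this point $\alpha_{ZZ}=0$ for any qubit detuning, whereas three-transmon circuits need the straddling regime [5,6]. On any bipartite lattice, the same construction cancels all idle interactions, of every range and order. It is related to mode localization by couplers [19] and to compact localized states [20].

Let $\tan\beta=g_{2b}/g_{cb}$ and $J^2=g_{2b}^2+g_{cb}^2$, and define $x=a_2\cos\beta-a_c\sin\beta$ and $y=a_2\sin\beta+a_c\cos\beta$. The mode $x$ carries the second qubit. We choose the gate point such that its excitation evolves, in the basis $(x,y,b)$, under

$$
K_n(\delta)=\begin{pmatrix}0&\delta&0\\ \delta&0&J\\ 0&J&(\tfrac12-n)\eta\end{pmatrix}. \tag{6}
$$

We find three exact gates, each for its own value of $J$. Numerical values refer to $\eta/2\pi=250$ MHz.

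The first is a square pulse on the coupler alone, for any $0<\beta\le\pi/4$. It yields the phase $0<\varphi<2\pi$ if

$$
\tau=\frac{3\varphi}{\eta},\qquad \delta^2=\frac{16\pi^2-\varphi^2}{12\tau^2},\qquad J^2=\frac{2(4\pi^2-\varphi^2)}{3\tau^2}. \tag{7}
$$

A CZ gate takes 6 ns with $J/2\pi=118$ MHz. The frequency step is 373 MHz for $\beta=\pi/12$ and 186 MHz for $\beta=\pi/4$.

The second gives the whole gate family on one device. For $\beta=\pi/4$ and $g_{2c}=0$, the rate $\delta=(\omega_2-\omega_c)/2$ is itself a flux control. We apply $+\delta$ for a time $\tau_r$, then $-\delta$ for an arbitrary time, then $+\delta$ for $\tau_r$. With $J\approx0.400\,\eta$, $\delta\approx0.733\,\eta$ and $\tau_r\approx1.729\,\pi/\eta$, the first segment maps each computational state exactly onto an eigenstate of the second. The leakage vanishes for every total length $\tau\ge2\tau_r$, and

$$
\varphi=\frac{\kappa}{3\kappa-4}\,\eta\tau\approx1.875\,\eta\tau , \tag{8}
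$$

where $\kappa\approx1.62155$ solves $8\kappa^3-48\kappa^2+79\kappa-36=0$. All phases occur between 6.9 and 9.1 ns, with CZ at 7.47 ns. This is the single-parameter control of Ref. [1], with no adiabatic approximation. We also prove that all sufficiently close symmetric devices have an exact family of this kind with smooth waveforms.

The third, in the same layout, has no edges at all. The pulse

$$
\delta(t)=3\sigma\,\mathrm{sech}\,\sigma t,\qquad J^2=2\eta^2-4\sigma^2, \tag{9}
$$

returns the population completely for both values of $n$. It gives a CZ gate at $\sigma\approx0.388\,\eta$, where its full width at half maximum is 4.3 ns. This is a three-level counterpart of the Rosen–Zener pulse [21], which has been used for microwave-driven gates [22].

The scope of these results is limited in several ways. We report no measured fidelity, and our error figures are not directly comparable with those of Ref. [7], which include counter-rotating terms and filtering. Such terms, and the frequency dependence of the couplings, will shift the designs by amounts we have not bounded. Equation (4) requires six hardware parameters to be met. Without recalibration, our bound for linear edges guarantees an error below $10^{-4}$ at a rise time of 40 ps for Eq. (4), and of 0.4 ns for Eq. (7) at $\beta=\pi/4$. Sharing a qubit between transmons lowers its anharmonicity, especially at $\beta=\pi/4$. We have not analyzed single-qubit gates, asymmetry between $p$ and $q$, or gates with spectators attached.

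In conclusion, within the standard rotating-wave model, the many leakage channels of a tunable coupler can be made to revive together. This gives a 4 ns CZ gate in the three-transmon circuit, six times shorter than the adiabatic gates of Refs. [5,6]. One additional transmon gives an exactly leakage-free, continuously tunable gate family with no idle interaction. At these durations, lifetimes of 100 μs limit the average decay probability per gate to less than $10^{-4}$.

---

# Supplemental Material

## I. Three-Transmon Circuit

We write $h$ and $H_2$ for the $N=1$ and $N=2$ blocks of Eq. (1). Fock states are $|n_1n_2n_c\rangle$, and $|2_j\rangle$ has two quanta on element $j$.

### A. Exact Revivals at Strong Coupling

Set $A_j=-\alpha_j\tau$ and $h=M\Omega\,O\,\mathrm{diag}(\ell_1,\ell_2,\ell_3)\,O^T$, with $M$ a positive integer, $O$ orthogonal and $\ell=(0,1,-2)$. The $N=1$ conditions then hold automatically.

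The six sums $\ell_k+\ell_l$ with $k\le l$ are distinct. By analytic perturbation theory for simple eigenvalues, the eigenvalues of $\tau H_2$ are

$$
2\pi M(\ell_k+\ell_l)-s_{kl}(A,O,1/M),
$$

with $s_{kl}$ analytic near $1/M=0$. The first-order shift gives

$$
s_{kl}(A,O,0)=(2-\delta_{kl})Q_{kl},\qquad Q=R^T\mathrm{diag}(A)R,\qquad R_{jk}=O_{jk}^2 .
$$

We must solve $s_{kl}=\varphi$ for the six unknowns in $(A,O)$.

Let $O$ be the circulant matrix with first row $(o_1,o_2,o_3)=\tfrac12(\gamma,-1/\gamma,1)$, where $\gamma=(1+\sqrt5)/2$. Since $\sum o_i=\sum o_i^2=1$, it is orthogonal. Since $\sum o_i^4=\tfrac12$, we have $R^TR=(I+\mathbf{1}\mathbf{1}^T)/4$, where $\mathbf 1=(1,1,1)^T$. Thus $A=2\varphi\mathbf 1$ is a solution at $1/M=0$.

To see that the Jacobian there is invertible, consider a variation with $\dot Q=0$.

1. The rows and columns of $R$ sum to one for every $O$. Hence $0=\dot Q\mathbf 1=R^T\dot A$, and $\dot A=0$.
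2. The matrix $R^T\dot R$ is then antisymmetric and annihilates $\mathbf 1$, so it is circulant. The same follows for $\dot R$, and for $\dot O$ because $\dot O_{jk}=\dot R_{jk}/2O_{jk}$.
3. Orthogonality gives $\sum\dot o_i=\sum o_i\dot o_i=0$, and $\dot Q_{kk}=0$ gives $\sum o_i^3\dot o_i=0$. The determinant of this system is $\pm(o_1-o_2)(o_2-o_3)(o_3-o_1)\sum o_i\neq0$, so $\dot O=0$.

The implicit function theorem now provides an exact solution for all large $M$, with $A_j\to2\varphi$. Finally, $\operatorname{tr}H_2=4\operatorname{tr}h+\sum\alpha_j$ implies $\sum A_j=6\varphi$, which is Eq. (3).

### B. Device Parameters

Equation (4) is an approximate solution at $M=1$. The following check uses only arithmetic and does not rely on Sec. I A. We set $\Omega=1$.

For $N=1$,

$$
\det(E-h)=E(E-1)(E+2)+10^{-4}(0.49E-1.31),
$$

with the bracketed coefficients rounded to two decimals.

For $N=2$, let $\{j,k,l\}=\{1,2,c\}$ and define

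$$
X_l=E-2\omega_l-\alpha_l,\qquad Y_l=E-\omega_j-\omega_k,\qquad g_l=g_{jk},\qquad G_l=g_l^2 .
$$

Eliminating the three states $|2_l\rangle$ gives $P(E)\equiv\det(E-H_2)=X_1X_2X_c\det B$, where

$$
B_{ll}=Y_l-2G_l\Big(\frac1{X_j}+\frac1{X_k}\Big),\qquad B_{jk}=-g_l-\frac{2g_jg_k}{X_l}.
$$

With $\Pi=g_{12}g_{1c}g_{2c}$ and $W=\sum_lY_lG_jG_k$, this expands to

$$
\begin{aligned}
P={}&X_1X_2X_c\Big(Y_1Y_2Y_c-\sum_lG_lY_l-2\Pi\Big)\\
&-2\sum_lX_jX_k\big[Y_l(G_jY_k+G_kY_j+2\Pi)-(G_j-G_k)^2\big]\\
&+4\sum_lX_l\big[W+2\Pi(G_j+G_k-G_l)\big]-32\Pi^2 .
\end{aligned}
$$

Inserting Eq. (4), the three lines have the following coefficients.

| | $E^6$ | $E^5$ | $E^4$ | $E^3$ | $E^2$ | $E$ | $1$ |
|---|---|---|---|---|---|---|---|
| line 1 | 1 | 7 | 14.927306 | 5.870764 | −13.253905 | −11.390243 | −1.433204 |
| line 2 | | | −6.177187 | −23.370931 | −21.476398 | 5.509822 | 12.372843 |
| line 3 | | | | | 7.167095 | 9.818351 | −4.609763 |

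Their sum is $P=P_*+\epsilon$, with

$$
P_*=(E^2-\tfrac14)(E^2-\tfrac94)(E+\tfrac52)(E+\tfrac92),
$$

$$
\epsilon=10^{-4}\,(1.2E^4-1.7E^3-7.1E^2+4.3E+17.5),
$$

where each bracketed coefficient is accurate to $0.05$.

For both manifolds, we compare the slope of the target polynomial at each root with the remainder within $10^{-4}$ of that root.

| $N$ | 1 | 1 | 1 | 2 | 2 | 2 | 2 | 2 | 2 |
|---|---|---|---|---|---|---|---|---|---|
| root | 1 | 0 | −2 | 3/2 | 1/2 | −1/2 | −3/2 | −5/2 | −9/2 |
| slope (modulus) | 3 | 2 | 6 | 144 | 30 | 16 | 18 | 48 | 720 |
| bound on $10^4\times$ remainder | 0.9 | 1.4 | 2.4 | 10 | 18 | 14 | 8 | 40 | 530 |

Each bound is below 0.9 times the slope. At distance $10^{-4}$ from a root, the target exceeds $0.99\times10^{-4}$ times the slope in modulus. The characteristic polynomials therefore change sign across all nine intervals.

It follows that $\|U(\tau)-e^{i\pi N(N-1)/2}\|\le2\pi\times10^{-4}$ on $N\le2$. The infidelity of any state is at most the square of this norm, which is below $4\times10^{-7}$.

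### C. Idle Point

We now lower $\omega_c$ and keep the other entries of Eq. (4). Let $v$ and $u$ be the normalized eigenvectors of $h$ with the two highest eigenvalues $\lambda_v>\lambda_u$. Set $\Delta=\lambda_v-\lambda_u$ and $E_0=\lambda_u+\lambda_v$.

The dressed state $|11\rangle$ is the highest $N=2$ state, so $\alpha_{ZZ}=\lambda_{\max}(H_2)-E_0$. This function is continuous in $\omega_c$, and we show that it changes sign. Below, $|uv\rangle$ and $|vv\rangle$ are normalized two-particle states in these modes.

*Negative value.* At $\omega_c\approx-11.32$, the vector $u\propto(1,0,-g_{12}/g_{2c})$ is an exact eigenvector, with $\lambda_u\approx-0.2681$. On its complement, Q$_2$ couples with strength $0.909$ to a level at $-11.38$. Hence $\Delta<0.893$ and $v_2^2>0.994$.

Let $L$ be $E_0-H_2$ without the Kerr terms, restricted to the complement of $|uv\rangle$. It equals $-\Delta$ on $|vv\rangle$ and is at least $\Delta$ on the remaining states. The state $|020\rangle$ lies in this complement because $u_2=0$, and

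$$
1+|\alpha_2|\langle020|L^{-1}|020\rangle\le1-\frac{|\alpha_2|(2v_2^4-1)}{\Delta}<0 .
$$

Thus $L+|\alpha_2|\,|020\rangle\langle020|$ has a positive determinant and at most one nonpositive eigenvalue, so it is positive definite. The other Kerr terms add a positive semidefinite operator, which does not annihilate $|uv\rangle$ since $u_cv_c\ne0$. Therefore $E_0-H_2>0$ and $\alpha_{ZZ}<0$.

*Positive value.* At $\omega_c\approx-10.42$, the vector $v\propto(0,1,-g_{12}/g_{1c})$ is an exact eigenvector, with $\lambda_v\approx0.6291$. On its complement, Q$_1$ couples with strength $0.850$ to a level at $-10.50$. Hence $\lambda_u<-0.261$ and $\Delta>0.89>|\alpha_c|$.

The trial state $\psi=|uv\rangle-\sqrt2\,(u_2/v_2)|vv\rangle$ has no amplitude on $|200\rangle$ or $|020\rangle$. Since $u\perp v$, its amplitude on $|002\rangle$ is $-\sqrt2\,u_2/v_2\neq0$. Thus

$$
\langle\psi|H_2-E_0|\psi\rangle=2(u_2/v_2)^2(\Delta-|\alpha_c|)>0,
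$$

and $\alpha_{ZZ}>0$. A zero of $\alpha_{ZZ}$ lies between the two coupler frequencies.

## II. Control of the Split Qubit

### A. Reduction and Idle Point

The Hamiltonian commutes with the exchange $p\leftrightarrow q$, and $d$ is the only odd mode. The states $|0\rangle$ and $d^\dagger|0\rangle$ are therefore eigenstates at all times.

The odd $N=2$ states are $d^\dagger k^\dagger|0\rangle$ with $k=a_2,a_c,b$. Among them, only $d^\dagger b^\dagger|0\rangle=\tfrac12(p^{\dagger2}-q^{\dagger2})|0\rangle$ contains a doubly occupied transmon, and its Kerr energy is $-\eta$. On the states $(d^\dagger)^nk^\dagger|0\rangle$, the Hamiltonian is thus exactly

$$
n\omega_d+\begin{pmatrix}\omega_2&g_{2c}&g_{2b}\\ g_{2c}&\omega_c&g_{cb}\\ g_{2b}&g_{cb}&\omega_b-n\eta\end{pmatrix}.
$$

For the idle point, consider a bipartite lattice with split qubits on one sublattice, ordinary transmons on the other, one coupler per edge, and no further couplings. For an ordinary transmon $a$ with edges $k$, set

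$$
r_k=\frac{g_{ab_k}}{g_{c_kb_k}},\qquad \tilde\omega=\omega_a-\sum_kr_kg_{ac_k},\qquad \omega_{c_k}=\tilde\omega+\frac{g_{ac_k}}{r_k}.
$$

For a single edge this is Eq. (5).

Substitution shows that $a^\dagger-\sum_kr_kc_k^\dagger$ creates a normal mode of frequency $\tilde\omega$. These modes and the modes $d$ have pairwise disjoint supports. In any computational state no transmon is doubly occupied, so every Kerr term annihilates it. All computational states are exact eigenstates with additive energies.

### B. Flux Pulse Parametrization

Equation (6) corresponds to $g_{2c}=\delta\cos2\beta$, $\omega_2=-\omega_c=\delta\sin2\beta$ and $\omega_b=\eta/2$. Raising $\omega_c$ by $2\delta/\sin2\beta$ cancels the $x$–$y$ element and gives the idle point.

With $C=\mathrm{diag}(1,-1,1)$ we have $K_1=-CK_0C$. For any waveform $\delta(t)$, the propagators therefore obey $U_1=CU_0^*C$. If $U_0x=e^{-i\theta}x$, then $U_1x=e^{i\theta}x$, and the gate is exact with $\varphi=2\theta$. It suffices to study $K_0$, whose characteristic polynomial is

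$$
\chi(\lambda)=\lambda^3-\tfrac\eta2\lambda^2-(\delta^2+J^2)\lambda+\tfrac\eta2\delta^2 .
$$

*Square pulse.* With Eq. (7) and $\lambda_0=\eta/6$, one finds $\chi=(\lambda-\lambda_0)[(\lambda-\lambda_0)^2-\Omega^2]$. Hence $U_0=e^{-i\lambda_0\tau}$ and $\varphi=\eta\tau/3$.

*Bipolar pulse.* Let $\kappa$ be the root in $(1.62,1.63)$ of the cubic below Eq. (8), and set

$$
\Omega_r=\frac{\eta}{2(3\kappa-4)},\qquad \tau_r=\frac{\pi}{\Omega_r},
$$

$$
\delta^2=\Omega_r^2\,\frac{\kappa(\kappa-1)(3-\kappa)}{3\kappa-4},\qquad J^2=\Omega_r^2(8\kappa-3\kappa^2-3)-\delta^2 .
$$

Both squares are positive, with $\delta^2\approx1.607\,\Omega_r^2$ and $J^2\approx0.477\,\Omega_r^2$. Comparing coefficients shows that the roots of $\chi$ are $\kappa\Omega_r$, $(\kappa-1)\Omega_r$ and $(\kappa-3)\Omega_r$.

Let $m$ be the unit eigenvector for $\lambda=\kappa\Omega_r$. The other two eigenvalues differ from $\lambda$ by odd multiples of $\pi/\tau_r$, so

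$$
e^{-iK_0(\delta)\tau_r}=e^{-i\lambda\tau_r}(2mm^T-I).
$$

The cofactor formula and $\chi(\lambda)=0$ give

$$
m_x^2=\frac{\lambda(\lambda-\eta/2)-J^2}{\chi'(\lambda)}=\frac{\delta^2(\lambda-\eta/2)}{3\lambda\Omega_r^2}=\frac{2(\kappa-1)(2-\kappa)(3-\kappa)}{3(3\kappa-4)}=\frac14 ,
$$

where the last equality is the cubic. This is the overlap at which a single Grover step succeeds with certainty [23].

Choosing $m_x=\tfrac12$, the reflection sends $x$ to $m-x=Sm$, with $S=\mathrm{diag}(-1,1,1)$. Because $SK_0(\delta)S=K_0(-\delta)$, this state is an eigenvector of the middle segment with the same eigenvalue $\lambda$. The last segment reflects it back to $x$. Thus $U_0x=e^{-i\lambda\tau}x$ for every hold time, which proves Eq. (8).

*Hyperbolic-secant pulse.* Measure time in units of $1/\sigma$. Put $\rho=\eta/2\sigma>1/\sqrt2$ and $s=\tanh t$, so that Eq. (9) reads $J^2=8\rho^2-4$. Consider the amplitudes

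$$
\begin{aligned}
\psi_x&=9(1-\rho^2)s-6s^3-i\rho J^2,\\
\psi_y&=3i(1-\rho^2-2s^2)\,\mathrm{sech}\,t,\\
\psi_b&=3J(s+i\rho)\,\mathrm{sech}\,t .
\end{aligned}
$$

Using $\dot s=1-s^2=\mathrm{sech}^2t$, we obtain

$$
\begin{aligned}
i\dot\psi_x&=9i(1-\rho^2-2s^2)\,\mathrm{sech}^2t=\delta\psi_y,\\
i\dot\psi_y&=3s(5-\rho^2-6s^2)\,\mathrm{sech}\,t=\delta\psi_x+J\psi_b,\\
i\dot\psi_b&=3J[\,i(1-2s^2)+\rho s\,]\,\mathrm{sech}\,t=J\psi_y+\rho\psi_b ,
\end{aligned}
$$

which is the Schrödinger equation for $K_0$.

As $t\to\pm\infty$, only $\psi_x\to\mp3(3\rho^2-1)-i\rho J^2$ survives. The return is complete, with

$$
\varphi=-4\arctan\frac{4\rho(2\rho^2-1)}{3(3\rho^2-1)}\pmod{2\pi}.
$$

A CZ gate results for $8\rho^3-9\rho^2-4\rho+3=0$, that is, $\rho\approx1.287$ and $J\approx1.18\,\eta$.

## III. Gate Characterization

### A. Finite Rise Time

Replace each step of $\omega_c$, of height $\Delta\omega$, by a linear ramp of duration $t_r$ centered on it. Let $F(t)$ be the time integral of the difference between the two waveforms. It vanishes outside the ramps, and $\int|F|\,dt=\Delta\omega\,t_r^2/24$ for each ramp.

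In the frame $e^{iF(t)n_c}$, with $n_c=a_c^\dagger a_c$, the two Hamiltonians differ in norm by at most $|F|\,\|[n_c,H]\|$. For two edges, Duhamel's formula gives

$$
\|U_{\rm ramp}-U_{\rm square}\|\le\tfrac1{12}\,\|[n_c,H]\|\,\Delta\omega\,t_r^2 .
$$

For Eq. (4), $\|[n_c,H]\|=2(g_{1c}^2+g_{2c}^2)^{1/2}$ on $N\le2$ and $\Delta\omega\le10.1\,\Omega$. The bound is then $5.2\,(t_r/\mathrm{ns})^2$.

For the CZ gate of Eq. (7) at $\beta=\pi/4$, the commutator has norm $\eta/3$ and $\Delta\omega=\sqrt5\,\eta/3$. The bound is then $0.052\,(t_r/\mathrm{ns})^2$.

At $t_r=40$ ps and $0.4$ ns respectively, the total deviation from CZ is below $10^{-2}$ in norm. The infidelity is therefore below $10^{-4}$.

### B. Smooth Pulses and Parameter Offsets

We show that the bipolar family persists under small changes of the device that preserve the symmetry $p\leftrightarrow q$.

Precede the pulse by an idle buffer of any fixed positive length, with $\omega_2=\omega_c=-3\eta/2$. There $x$ is stationary. The four other eigenvectors of the two blocks have nonzero $y$-components and are detuned from $x$ by

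$$
\nu=\frac\varepsilon2\pm\sqrt{\frac{\varepsilon^2}4+J^2},\qquad \varepsilon=2\eta,\ \eta .
$$

The positive root increases with $\varepsilon$ and exceeds $J$, and the two roots have product $-J^2$. The four values $|\nu|$ are thus distinct and nonzero.

Add a waveform $w(t)$ to $\omega_c$ inside the buffer. To first order, it creates amplitudes in these four states equal to nonzero multiples of $\int w\,e^{i\nu t}dt$. The eight functions $\cos\nu t$ and $\sin\nu t$ are linearly independent on the buffer. Some eight-dimensional space of smooth, compactly supported waveforms therefore maps isomorphically onto the four complex amplitudes.

Consequently, the map from $w$ to the pair of rays reached after the first segment has an invertible derivative. This map and its derivative depend continuously on the device parameters and on the pulse in the $L^1$ norm. The idle point and the nondegenerate eigenvectors of the hold Hamiltonians vary continuously as well.

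By the implicit function theorem, for every sufficiently close device and sufficiently narrow smoothing of the edges, some $w$ makes the ramp end exactly on the two hold eigenvectors. Since the Hamiltonian is real, the time-mirrored ramp has the transposed propagator and returns both to the idle mode.

The gate is thus exactly leakage-free for all hold times. Its phase is affine in the hold time, with a slope close to that of Eq. (8). The argument does not give the size of the admissible neighborhood.

### C. Speed Limit

We use an argument of Mandelstam–Tamm type [24]. Allow any number of modes and any time dependence of the linear terms in Eq. (1), with $-\eta\le\alpha_j\le0$.

Let the two single-excitation computational states occupy orthogonal modes $u$ and $v$. Let $\xi$ be the geodesic distance on the unit sphere between $|11\rangle$ and $|uv\rangle$.

The linear evolution $U_{\rm lin}$ multiplies $|uv\rangle$ by the product of the two single-qubit phase factors. For an exact gate with phase $|\varphi|\le\pi$, the state $U_{\rm lin}^\dagger U|uv\rangle$ therefore lies within $2\xi$ of $e^{i\varphi}|uv\rangle$.

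On $N=2$, the Kerr term $V$ satisfies $\|V+\eta/2\|\le\eta/2$. The state $e^{-i\eta t/2}U_{\rm lin}^\dagger U|uv\rangle$ thus moves with speed at most $\eta/2$. At the end of the gate, $U_{\rm lin}^\dagger U|uv\rangle$ lies within $\eta\tau/2$ of $e^{i\eta\tau/2}|uv\rangle$, and hence within $\eta\tau$ of $|uv\rangle$.

The triangle inequality gives

$$
\eta\tau\ge|\varphi|-2\xi .
$$

The correction vanishes for the split qubit, where $\xi=0$. It is also absent for gates of the form of Eq. (2), which act on $|uv\rangle$ with the same phase as on $|11\rangle$.
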